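# A Short Proof for Secure Source Coding with a Public Helper

Claude

*Autonomous unpublished manuscript*

**Abstract**

We give a short, self-contained proof of the main theorem of Kittichokechai, Chia, Oechtering, Skoglund and Weissman on lossy source coding with an eavesdropped helper: the inner bound to the rate-distortion-leakage region, and its tightness under logarithmic loss. One lemma, proved from the weak law of large numbers and Fano's inequality, yields both the rates and the leakage. No typical sets are used. The same lemma gives the other regions of their paper and settles one case left open there.

## I. INTRODUCTION

A terminal with side information can lower the rate needed to describe a source. If its message is public, it also tells an eavesdropper something about that source. Kittichokechai et al. [1] studied this tradeoff for several networks. Their proofs show that a code can be decoded and then estimate its leakage by a separate argument.

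Here the second step is deduced from the first. Leakage is a difference of two conditional entropies of the message. Each is determined by the rate at which an imaginary receiver, holding the corresponding side information, could decode. So one decoding argument, valid for every receiver, is enough.

### A. Overview of Problem Setting and Contribution

*1) Source Coding with a Public Helper:* We take the main theorem of [1] to be its inner bound together with the matching logarithmic loss characterization (Theorems 1 and 2). We prove both in full, including the cardinality bounds. Lemma 1 below replaces the covering, packing and Markov lemmas behind the original scheme, as well as the typicality estimates of conditional entropies [1, Lemmas 3 and 4].

*2) Triangular/Cascade Source Coding:* The same lemma covers the other settings of [1], as listed in Table I. In setting (B) it replaces the secret key, the one-time pad and the case distinction. It also handles general distortion in that setting, which [1] lists as open.

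| Setting | Here | In [1] |
|---|---|---|
| One-sided helper, inner bound | Theorem 1 | Theorem 1 |
| One-sided helper, logarithmic loss | Theorem 2 | Theorem 2 |
| One-sided helper, Gaussian | Theorem 3 | Theorem 3 |
| Two-sided helper | Theorem 4 | Theorem 4 |
| Triangular (A), (B), (C) | Theorem 5 | Theorems 5–12 |
| Triangular (D) | Theorem 6 | Theorems 13, 14 |

TABLE I. Correspondence with the July 2013 version of [1].

The simplification lies in the direct parts. The converses are those of [1], merged and shortened.

### B. Related Work

Without the leakage constraint, Theorem 1 is the one-helper bound of Berger et al. [2]. Logarithmic loss was developed for multiterminal problems by Courtade and Weissman [3].

The code we use is built from known parts. Sampling with exponential clocks is the discrete functional representation of Li and El Gamal [4], who also remove common randomness by convexity. Li and Anantharam [5] combined such sampling with random labels to prove the Wyner–Ziv and Berger–Tung bounds; see also [6], [7]. Decoding by hashing within a thresholded list follows Braverman and Rao [8]. Lemma 1(iii) extends a familiar property of random binning [9], [10, Ch. 22], and a related fact about Wyner–Ziv bin indices appears in [11].

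We know of no other published proof of the main theorem. One could be assembled from these later tools, but each route contains work that is avoided here:

- The Poisson matching lemma [5] analyzes the losing clocks conditionally on the winner, and its Wyner–Ziv bound does not address leakage.
- The strong functional representation lemma [4] needs an estimate of the winner's rank and a maximum-entropy bound. Slepian–Wolf coding over blocks of blocks must then be added.
- The likelihood encoder [12] needs a soft-covering lemma and a channel coding argument.

Our argument needs only the law of the winning clock and a union bound. Its contribution is to read every leakage term off that one decoding argument.

Chia and Kittichokechai [13, Prop. 3] solved the single-link form of setting (B) when side information at the encoder does not lower the rate-distortion function. Theorem 5 removes that assumption, which to our knowledge is new.

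### C. Organization

Section II states the problems. Section III treats the eavesdropped helper, and Section IV the triangular networks. Converses and cardinality bounds are in the appendices. The complete proof of the main theorem consists of Section III-A through Theorem 2, with Appendices A and B.

*Notation:* Logarithms are binary, $[a]^+=\max\{a,0\}$, and $A-B-C$ denotes a Markov chain. We write $Y^{n\setminus i}$ for $Y^n$ with $Y_i$ deleted.

## II. PROBLEM SETTING

The triples $(X_i,Y_i,Z_i)$ are i.i.d. Alphabets and distortion values are finite, with two exceptions:

- Under *logarithmic loss*, a reconstruction $\hat x$ is a pmf on $\mathcal X$ and $d(x,\hat x)=-\log\hat x(x)$.
- In the *Gaussian* cases, $d(x,\hat x)=(x-\hat x)^2$.

Encoders and helpers may be stochastic.

### A. One-sided and Two-sided Public Helper

The helper maps $Y^n$ to $W_2\in\mathcal W_2$, and the encoder maps $X^n$ to $W_1\in\mathcal W_1$. In the two-sided problem the encoder also sees $W_2$. The decoder forms $\hat X^n$ from $(W_1,W_2)$.

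*Definition 1:* A tuple $(R_1,R_2,D,\Delta)\in\mathbb R_+^4$ is *achievable* if, for every $\delta>0$ and all large $n$, some code satisfies

$$\frac1n\log|\mathcal W_j|\le R_j+\delta,\qquad \frac1n\sum_{i}E\,d(X_i,\hat X_i)\le D+\delta,\qquad \frac1nI(X^n;W_2,Z^n)\le\Delta+\delta .$$

The achievable tuples form the *rate-distortion-leakage region*.

### B. Triangular/Cascade Source Coding

The encoder sends $W_1$ to the helper and $W_3$ to the decoder. The helper maps $(W_1,Z^n)$ to $W_2$, and the decoder sees $(W_2,W_3,Y^n)$. Achievability is defined as above, with three rates and leakage $\frac1nI(X^n;W_1,Z^n)$. There are four settings:

- **(A)** The encoder sees $X^n$, and $X-Y-Z$.
- **(B)** The encoder sees $(X^n,Y^n)$, and $X-Y-Z$.
- **(C)** The encoder sees $X^n$, and $Z$ is constant.
- **(D)** The encoder sees $(X^n,Z^n)$, and $X-Z-Y$.

In the *cascade* version $W_3$ is constant. In the *broadcast* version $W_3$ is constant and the decoder also sees $W_1$.

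## III. SECURE SOURCE CODING WITH ONE-SIDED/TWO-SIDED PUBLIC HELPER

### A. One-sided Public Helper

**Theorem 1 (Inner Bound).** The one-sided region contains the convex closure of the tuples satisfying

$$R_2\ge I(Y;U),\quad R_1\ge I(X;V|U),\quad D\ge E\,d(X,g(U,V)),\quad \Delta\ge I(X;U,Z)$$

for some law $P_{XYZ}P_{U|Y}P_{V|X}$ and function $g$. It suffices to take $|\mathcal U|\le|\mathcal Y|+4$ and $|\mathcal V|\le|\mathcal X|+1$.

*Remark 1:* This factorization is equivalent to the chains $U-Y-(X,Z,V)$ and $V-X-(U,Y,Z)$ used in [1].

The proof uses one construction. Fix a channel $P_{U|A}$ with finite output alphabet, and put $p(\mathbf u|a^n)=\prod_iP_{U|A}(u_i|a_i)$. A random *table* $\mathcal C$ gives each word $\mathbf u\in\mathcal U^n$ a *clock* $T_{\mathbf u}\sim\mathrm{Exp}(1)$ and a *label*, which is an infinite string of fair bits. All clocks and labels are independent. On observing $A^n$, select

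$$U^n=\arg\min_{\mathbf u}\frac{T_{\mathbf u}}{p(\mathbf u|A^n)} .$$

Let $L_R$ be the first $\lceil nR\rceil$ bits of the label of $U^n$.

**Lemma 1.** Let $(A_i,B_i)$ be i.i.d., on arbitrary alphabets, and independent of $\mathcal C$. Under the law $P_{AB}P_{U|A}$, put

$$\rho=I(A;U|B)=H(U|B)-H(U|A).$$

(i) The triples $(A_i,B_i,U_i)$ are i.i.d. with this law.

(ii) If $R>\rho$, then $U^n$ can be recovered from $(L_R,B^n,\mathcal C)$ with error probability tending to $0$.

(iii) For every $R\ge0$, $\ \frac1nH(L_R|B^n,\mathcal C)\to\min\{R,\rho\}$.

*Proof:* (i) Given $(A^n,B^n)$, the ratios $T_{\mathbf u}/p(\mathbf u|A^n)$ are independent exponentials whose rates sum to $1$. Their minimum $\tau$ is therefore $\mathrm{Exp}(1)$, and it is attained at $\mathbf u$ with probability $p(\mathbf u|A^n)$.

(ii) Fix $\rho<r<R$. The receiver lists the words with

$$T_{\mathbf u}\le 2^{nr}\prod_iP_{U|B}(u_i|B_i)$$

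and outputs a listed word whose label begins with $L_R$. Since $T_{U^n}=\tau\,p(U^n|A^n)$, the word $U^n$ is listed exactly when

$$\frac1n\log\tau+\frac1n\sum_i\log\frac{P_{U|A}(U_i|A_i)}{P_{U|B}(U_i|B_i)}\le r .$$

By (i) and the law of large numbers, the left side tends to $\rho$ in probability.

Since $\Pr(T_{\mathbf u}\le t)\le t$, the list has expected size at most $2^{nr}$. Neither the list nor $U^n$ depends on the labels. So another listed word matches $L_R$ with probability at most $2^{nr}2^{-nR}\to0$.

(iii) Put $f(R)=H(L_R|B^n,\mathcal C)$, so that $f(R)\le nR+1$. The string $L_r$ is a function of $(U^n,\mathcal C)$. Hence (ii) and Fano's inequality give

$$f(r)=H(U^n|B^n,\mathcal C)-o(n)\qquad\text{for every }r>\rho .$$

Letting $r\downarrow\rho$ shows that $H(U^n|B^n,\mathcal C)\le n\rho+o(n)$. Conversely, by the independence of $\mathcal C$ and by (i),

$$H(U^n|B^n,\mathcal C)\ge I(A^n;U^n|B^n,\mathcal C)=I(A^n;U^n,\mathcal C|B^n)\ge n\rho .$$

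Thus $f(r)=n\rho+o(n)$ for every $r>\rho$. For $R\le\rho$, deleting label bits gives $f(R)\ge f(r)-n(r-R)-1$. Letting $r\downarrow\rho$ gives $f(R)=nR+o(n)$. ∎

The next lemma says that a public table costs nothing.

**Lemma 2.** Each region of Section II is closed and convex. Suppose a code with fixed message sizes is chosen by a random $\mathcal C$ independent of the sources. Then its rates, mean distortion and leakage conditioned on $\mathcal C$, if finite, form an achievable tuple.

*Proof:* Closedness follows from Definition 1. When codes run independently on disjoint blocks, their message lengths, total distortions and leakages add. A bounded number of leftover symbols, given a fixed reconstruction, costs $O(1)$. So repetition makes the tuple of any single code achievable, and time sharing gives convexity. Finally, a closed convex set contains the mean of every integrable random vector with values in it. ∎

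*Proof of Theorem 1:* By Lemma 2 it suffices to treat $R_2>I(Y;U)$ and $R_1>I(X;V|U)$, using public tables.

*Encoding.* The helper selects $U^n$ from $Y^n$ with a table $\mathcal C_2$ and sends its label prefix $W_2$ at rate $R_2$. The encoder selects $V^n$ from $X^n$ with an independent table $\mathcal C_1$ and sends its label prefix $W_1$ at rate $R_1$. By Lemma 1(i), applied twice, $(X_i,Y_i,Z_i,U_i,V_i)$ is i.i.d. with law $P_{XYZ}P_{U|Y}P_{V|X}$.

*Decoding.* By Lemma 1(ii), the decoder recovers $U^n$ (take $B$ constant) and then $V^n$ (take $B=U$), with vanishing error probability. It applies $g$ letter by letter. Since $d$ is bounded, the mean distortion tends to $E\,d(X,g(U,V))$.

*Leakage.* The table $\mathcal C_1$ is independent of $(X^n,Z^n,W_2,\mathcal C_2)$ and can be ignored. Apply Lemma 1(iii) with $B=Z$ and with $B=(X,Z)$. In both cases $\rho\le I(Y;U)<R_2$, so

$$\begin{aligned}
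\tfrac1nI(X^n;W_2,Z^n|\mathcal C_2)&=I(X;Z)+\tfrac1nH(W_2|Z^n,\mathcal C_2)-\tfrac1nH(W_2|X^n,Z^n,\mathcal C_2)\\
&\to I(X;Z)+[H(U|Z)-H(U|Y)]-[H(U|X,Z)-H(U|Y)]\\
&=I(X;U,Z).
\end{aligned}$$

The cardinality bounds are proved in Appendix B. ∎

*1) Logarithmic Loss Distortion:*

**Theorem 2 (Logarithmic Loss).** Under logarithmic loss, the one-sided and two-sided regions both consist of the tuples satisfying

$$R_2\ge I(Y;U),\qquad R_1\ge[H(X|U)-D]^+,\qquad\Delta\ge I(X;U,Z)$$

for some $U$ with $U-Y-(X,Z)$ and $|\mathcal U|\le|\mathcal Y|+2$.

*Proof:* Apply Theorem 1 with $g(u,v)=(1-\eta)P_{X|UV}(\cdot|u,v)+\eta/|\mathcal X|$. The loss is bounded on these reconstructions, and its mean is at most $H(X|U,V)-\log(1-\eta)$. Let $\eta\downarrow0$.

Taking $V$ constant gives $(R_1,D)=(0,H(X|U))$. Taking $V=X$ gives $(H(X|U),0)$, with the same $R_2$ and $\Delta$. Convexity gives the segment between these points. The converse is in Appendix A. ∎

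*2) Gaussian Source with Quadratic Distortion:* Let $X=Y+N_1$ and $Z=X+N_2$. Here $Y,N_1,N_2$ are independent centered Gaussians with positive variances $\sigma_Y^2,\sigma_1^2,\sigma_2^2$.

**Theorem 3 (Gaussian).** The one-sided and two-sided regions both consist of the tuples satisfying

$$R_2\ge\frac12\log\frac1\alpha,\qquad R_1\ge\frac12\log\frac sD,\qquad\Delta\ge\frac12\log\frac{(\sigma_Y^2+\sigma_1^2)(s+\sigma_2^2)}{s\,\sigma_2^2}$$

for some $\alpha\in(0,1]$, where $s=\alpha\sigma_Y^2+\sigma_1^2$.

*Remark 2:* The endpoint $\alpha=1$, omitted in [1], is needed for $R_2=0$.

*Proof:* The direct proof of Theorem 1 used finiteness of the sources only to bound the cost of a decoding error. For finite $U,V$ that cost still vanishes, because the distortion at time $i$ is at most the integrable variable $\max_{u,v}(X_i-g(u,v))^2$.

Let $U$ and $V$ be $Y$ and $X$ plus independent Gaussian noises, chosen so that $\operatorname{var}(Y|U)=\alpha\sigma_Y^2$ and $\operatorname{var}(X|U,V)=\min\{D,s\}$. Take $U$ constant if $\alpha=1$, and $V$ constant if $D\ge s$. Then $\operatorname{var}(X|U)=s$, and the bounds of Theorem 1 become the stated ones.

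Quantize $U,V$ to $U_k,V_k$ by nested finite partitions generating the Borel sets. This does not increase $I(Y;U)$ or $I(X;U,Z)$. Moreover,

$$I(X;V_k|U_k)=I(X;V_k)-I(U_k;V_k)\to I(X;V|U),$$

and $E[X|U_k,V_k]\to E[X|U,V]$ in $L^2$. Closedness completes the direct part. The converse is in Appendix C. ∎

### B. Two-sided Public Helper

**Theorem 4.** The two-sided region consists of the tuples satisfying

$$R_2\ge I(Y;U),\quad R_1\ge I(X;\hat X|U),\quad D\ge E\,d(X,\hat X),\quad\Delta\ge I(X;U,Z)$$

for some law $P_{XYZ}P_{U|Y}P_{\hat X|UX}$ with $|\mathcal U|\le|\mathcal Y|+3$.

*Proof:* The helper acts as in Theorem 1, so the leakage is the same. Both other terminals recover $U^n$ with vanishing error probability. Now apply Lemma 1 with a second table to the channel $P_{\hat X|UX}$, with $A=(X,U)$ and $B=U$. It delivers $\hat X^n$ at any rate above $I(X;\hat X|U)$. The converse is in Appendix A. ∎

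## IV. SECURE TRIANGULAR/CASCADE SOURCE CODING WITH A PUBLIC HELPER

### A. Settings (A), (B) and (C)

Define the conditional and Wyner–Ziv rate-distortion functions by

$$R_{X|Y}(D)=\inf_{P_{\hat X|XY}} I(X;\hat X|Y),\qquad R_{\rm WZ}(D)=\inf_{P_{U|X},\,g} I(X;U|Y).$$

The constraints are $E\,d(X,\hat X)\le D$ and $E\,d(X,g(U,Y))\le D$, respectively. In this subsection the Gaussian model is $Y=X+N_1$, $Z=Y+N_2$, with independent nondegenerate Gaussians $X,N_1,N_2$. We use two classical facts.

- Both functions equal $[H(X|Y)-D]^+$ under logarithmic loss [3]. Both equal $[\frac12\log(\operatorname{var}(X|Y)/D)]^+$ in the Gaussian case, attained by $U=X$ plus Gaussian noise [14].
- Both are right-continuous. If a function of $(M,Y^n)$ has mean distortion at most $D$, then $I(X^n;M|Y^n)\ge nR_{X|Y}(D)$. If also $M-X^n-Y^n$, then $I(X^n;M|Y^n)\ge nR_{\rm WZ}(D)$ [10, Ch. 11].

**Theorem 5.** Define $R^*$ and $\kappa$ as follows.

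| Setting | Distortion | $R^*$ | $\kappa$ |
|---|---|---|---|
| (A) | logarithmic loss or Gaussian | $R_{X\mid Y}(D)$ | $0$ |
| (B) | general or logarithmic loss | $R_{X\mid Y}(D)$ | $H(Y\mid X,Z)$ |
| (B) | Gaussian | $R_{X\mid Y}(D)$ | $\infty$ |
| (C) | general | $R_{\rm WZ}(D)$ | $0$ |

The triangular region is given by

$$R_1,R_2\ge[R^*-R_3]^+,\qquad\Delta\ge I(X;Z)+[R^*-R_3-\kappa]^+ .$$

For the cascade version, set $R_3=0$. For the broadcast version, set $R_3=0$ and drop the constraint on $R_2$.

*Remark 3:* In setting (B) the encoder labels the pair $(U^n,Y^n)$. The decoder already knows $Y^n$, so this costs no rate. The helper's uncertainty about $Y^n$ then masks the message.

*Proof:* Choose a nearly optimal finite $U$ in the definition of $R^*$, taking $U=\hat X$ in (B). Under logarithmic loss, smooth the reconstruction as in Theorem 2. Use Lemma 1 with $A=X$ and auxiliary $U$ in (A) and (C). In (B), use $A=(X,Y)$ and auxiliary $(U,Y)$.

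In each case $B=Y$ gives $\rho=I(X;U|Y)$. Fix $R>I(X;U|Y)$ and put $R'=[R-R_3]^+$. Send $W_1=L_{R'}$ through the helper, who forwards it, and send the rest of $L_R$ as $W_3$. In the broadcast version the helper stays silent. By Lemma 1(ii), the decoder recovers the selected word.

For $B=(X,Z)$ we have $\rho=\kappa$. Lemma 1(iii) therefore gives

$$I(X^n;W_1|Z^n,\mathcal C)\le nR'+1-H(W_1|X^n,Z^n,\mathcal C)=n[R'-\kappa]^++o(n),$$

and Lemma 2 applies.

In the Gaussian case take $U=X$ plus Gaussian noise, quantize $U$ and $Y$ as in Theorem 3, and reconstruct by $E[X|U_k,Y_k]$. The auxiliary is $U_k$ in (A) and $(U_k,Y_k)$ in (B). The required rate is $I(X;U_k|Y)\le I(X;U|Y)$. In (B), the choice $B=(X,Z)$ gives $\rho=H(Y_k|X,Z)$, which tends to infinity because $Y$ has a conditional density.

The converse is in Appendix D. ∎

### B. Setting (D)

**Theorem 6.** The triangular region consists of the tuples satisfying

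$$R_1\ge I(X;U|Z),\qquad R_2\ge I(X,Z;U|Y),\qquad R_3\ge I(X,Z;V|U,Y),$$

$$D\ge E\,d(X,g(U,V,Y)),\qquad\Delta\ge I(X;U,Z)$$

for some $g$ and $(U,V,X)-Z-Y$, with $|\mathcal U|\le|\mathcal X||\mathcal Z|+3$ and $|\mathcal V|\le|\mathcal U|(|\mathcal X||\mathcal Z|+1)$.

In the cascade and broadcast versions, $V$ is constant and $|\mathcal U|\le|\mathcal X||\mathcal Z|+2$. In the broadcast version, $R_1+R_2$ replaces $R_2$.

*Proof:* We use the decode-and-rebin strategy of [15], taking the rate inequalities strict by Lemma 2. The encoder selects $U^n$ from $A=(X,Z)$ and sends $L_{R_1}$. The helper recovers $U^n$ with $B=Z$ and sends $L_{R_2}$. In the broadcast version it sends instead the remaining bits of $L_{R_1+R_2}$. The decoder recovers $U^n$ with $B=Y$.

A second table, with $A=(X,Z,U)$ and $B=(U,Y)$, delivers $V^n$ at rate $R_3$. By Lemma 1(iii),

$$I(X^n;W_1|Z^n,\mathcal C)\le H(W_1|Z^n,\mathcal C)=nI(X;U|Z)+o(n).$$

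The converse is in Appendix E. ∎

## V. CONCLUSION

The label of a word selected by exponential clocks has conditional entropy rate $\min\{R,I(A;U|B)\}$ for every observer $B$. This follows from decodability at rates above $I(A;U|B)$, and the two facts give every direct part in [1]. They also solve setting (B) under general distortion. We do not determine the one-sided region or the region of setting (A) under general distortion.

## APPENDIX A
### PROOF OF CONVERSE FOR THEOREMS 2 AND 4

In each converse, $R_j$, $D$ and $\Delta$ denote the actual parameters of a given code.

Consider a two-sided code; one-sided codes are a special case. Let $Q$ be an independent uniform time index. Write $X,Y,Z,\hat X$ for the letters at time $Q$, and put $U=(Q,W_2,X^{Q-1})$. The pair $(W_2,X^{i-1})$ is generated from $Y_i$ and variables independent of $(X_i,Y_i,Z_i)$. Hence $U-Y-(X,Z)$. The chain rule gives

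$$\begin{aligned}
nR_2&\ge I(X^n,Y^n;W_2)=\sum_iI(X_i,Y_i;W_2,X^{i-1},Y^{i-1})\ge nI(Y;U),\\
n\Delta&=\sum_iI(X_i;W_2,Z^n,X^{i-1})\ge nI(X;U,Z),\\
nR_1&\ge I(X^n;W_1|W_2)=\sum_iI(X_i;W_1|W_2,X^{i-1})\ge nI(X;\hat X|U).
\end{aligned}$$

For Theorem 2, Gibbs' inequality gives $H(X|\hat X)\le E\,d(X,\hat X)=D$. Therefore $R_1\ge H(X|U)-D$.

For Theorem 4, redraw $\hat X$ from $P_{\hat X|UX}$. This gives the required factorization and preserves the law of $(U,X,\hat X)$.

By Appendix B, the auxiliary laws range over a compact set. We may therefore let $\delta\to0$ in Definition 1. ∎

## APPENDIX B
### PROOF OF THE CARDINALITY BOUNDS

Suppose $U$ is generated from a finite variable $S$. Keep $g$ and all laws conditioned on $U=u$ fixed. Vary the weights $\lambda(u)\ge0$ subject to

$$\sum_u\lambda(u)P_{S|U}(s|u)=P_S(s)\qquad\text{for all }s .$$

This preserves the source law and the Markov conditions. Each quantity in our theorems is affine in $\lambda$; for example, $I(X;U,Z)=H(X)-\sum_u\lambda(u)H(X|Z,U=u)$.

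If there are $m$ such quantities, hold $m-1$ fixed and minimize the last. The minimum is attained at a vertex of a polytope defined by nonnegativity and $|\mathcal S|+m-1$ equations. That vertex has at most $|\mathcal S|+m-1$ nonzero weights. Apply this as follows.

- Theorem 1: take $S=Y$, $m=4$ for $U$, and then $S=X$, $m=2$ for $V$.
- Theorems 2 and 4: take $S=Y$, with $m=3$ and $m=4$, respectively.
- $R_{\rm WZ}$: take $S=X$, $m=2$, which gives $|\mathcal U|\le|\mathcal X|+1$.
- Theorem 6: take $S=(X,Z)$, $m=4$ for $U$, or $m=3$ if $V$ is constant. The leakage bound is $I(X;Z)$ plus the bound on $R_1$, so it is not counted separately. Then take $m=2$ for $V$, conditionally on each value of $U$. ∎

## APPENDIX C
### PROOF OF CONVERSE FOR THEOREM 3

We use the conditional entropy power inequality [10, Ch. 2]. If $N^n$ is i.i.d. $\mathcal N(0,\sigma^2)$ and independent of $(S^n,W)$, then

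$$2^{2h(S^n+N^n|W)/n}\ge2^{2h(S^n|W)/n}+2\pi e\sigma^2 .$$

Define $s=\alpha\sigma_Y^2+\sigma_1^2$ by $h(X^n|W_2)=\frac n2\log(2\pi es)$. Then $\alpha\le1$. Since $h(Y^n|W_2)\ge h(Y^n)-nR_2$, the inequality gives $\alpha\ge2^{-2R_2}$.

The Gaussian maximum-entropy bound gives $nR_1\ge I(X^n;W_1|W_2)\ge\frac n2\log(s/D)$. Finally,

$$n\Delta=h(X^n)-h(X^n|W_2)+h(Z^n|W_2)-h(N_2^n).$$

The entropy power inequality gives $h(Z^n|W_2)\ge\frac n2\log\big(2\pi e(s+\sigma_2^2)\big)$, which is the required bound on $\Delta$. As $\delta\to0$, $\alpha$ stays in a compact subset of $(0,1]$, so we may pass to the limit. ∎

## APPENDIX D
### PROOF OF CONVERSE FOR THEOREM 5

Let $M$ be the messages seen by the decoder. In (C) we have $M-X^n-Y^n$. In every case, the second fact in Section IV-A, data processing and $X-Y-Z$ give

$$\begin{aligned}
nR^*\le I(X^n;M|Y^n)&\le I(X^n;W_1,W_3,Z^n|Y^n)\\
&=I(X^n;W_1,W_3|Y^n,Z^n)\le nR_3+I(X^n;W_1|Y^n,Z^n).
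\end{aligned}$$

Thus $R_1+R_3\ge R^*$. When $M=(W_2,W_3)$, the first inequality also gives $R_2+R_3\ge R^*$. Moreover,

$$I(X^n;W_1|Y^n,Z^n)\le I(X^n;W_1|Z^n)+I(Y^n;W_1|X^n,Z^n)\le n\big(\Delta-I(X;Z)+\kappa\big).$$

Together with $\Delta\ge I(X;Z)$, this gives the leakage bound. Right-continuity of $R^*$ lets $\delta\to0$. ∎

## APPENDIX E
### PROOF OF CONVERSE FOR THEOREM 6

Let $M=W_2$, or $M=(W_1,W_2)$ in the broadcast version. Put $U_i=(M,X^{i-1},Z^{i-1},Y^{n\setminus i})$ and $V=W_3$. Then $(U_i,V,X_i)-Z_i-Y_i$, and $\hat X_i$ is a function of $(U_i,V,Y_i)$. Using $X^n-(W_1,Z^n)-(M,Y^n)$ in the first line, we have

$$\begin{aligned}
I(X^n;W_1|Z^n)&=I(X^n;W_1,M,Y^n|Z^n)\ge\sum_iI(X_i;U_i|Z_i),\\
I(X^n,Z^n;M|Y^n)&=\sum_iI(X_i,Z_i;U_i|Y_i),\\
I(X^n,Z^n;W_3|M,Y^n)&=\sum_iI(X_i,Z_i;V|U_i,Y_i).
\end{aligned}$$

The first left side equals $n(\Delta-I(X;Z))$ and is at most $nR_1$. The second is at most $nR_2$, or $n(R_1+R_2)$ in the broadcast version. The third is at most $nR_3$. Set $U=(Q,U_Q)$ and conclude by compactness, as in Appendix A. ∎
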